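\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fasw}{\mathrm{fas}_w}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum weight feedback arc sets in oriented graphs:\\ the asymptotic constant within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arc-weighted oriented graph $D$ of total weight $w(D)$, write $\fasw(D)$ for the least weight of a feedback arc set. Let $c(\Delta)$ be the largest number such that
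\[
\fasw(D)\le\Bigl(\frac12-\frac{c(\Delta)}{\sqrt\Delta}\Bigr)w(D)
\]
whenever all degrees are at most $\Delta$. Zhou (2026) proved $c(\Delta)\ge\sqrt2/6=0.2357\ldots$, with equality at $\Delta=2$. We prove that
\[
0.68<c(\Delta)<\sqrt{\pi/2}=1.2533\ldots
\]
for all large $\Delta$. The lower bound places the vertices on a circle, each at the maximum of its own Brownian bridge, and couples the bridges by a message-passing scheme that needs no assumption on short cycles. The upper bound holds for unweighted tournaments, and lowers de la Vega's constant $1.73$ for their acyclic subgraphs to $0.627$. We also give an explicit lower bound on $c(\Delta)$ that exceeds $\sqrt2/6$ for every $\Delta\ge3$.
\end{abstract}

\section{Introduction}

An \emph{orgraph} is an orientation of a finite simple graph. We consider orgraphs $D$ on a vertex set $V$ with nonnegative arc weights $w$, of total $w(D)$. A \emph{feedback arc set} is a set of arcs meeting every directed cycle, and $\fasw(D)$ is the least weight of such a set. Degrees count both entering and leaving arcs.

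We identify $D$ with the skew-symmetric matrix $A_{uv}=w(uv)-w(vu)$, where missing arcs have weight $0$. The \emph{surplus} of an ordering of $V$ is the sum of $A_{uv}$ over all pairs with $u$ before $v$. Let $S(D)=S(A)$ be the largest surplus. A digraph is acyclic exactly when some ordering has no backward arc, so
\begin{equation}\label{eq:ordering}
\fasw(D)=\tfrac12\bigl(w(D)-S(D)\bigr).
\end{equation}
Our subject is
\[
c(\Delta)=\inf_D\sqrt\Delta\Bigl(\frac12-\frac{\fasw(D)}{w(D)}\Bigr)=\inf_D\frac{\sqrt\Delta\,S(D)}{2w(D)},
\]
where $D$ has positive weight and maximum degree at most $\Delta$.

Following work of Berger and Shor \cite{BS97} on unweighted orgraphs, Alon \cite{Alo02} showed that $c(\Delta)\ge1/(16\sqrt2)$. Zhou \cite{Zho26} raised this to $c(\Delta)\ge\sqrt2/6$, which the directed triangle shows to be exact at $\Delta=2$. Gutin, Nielsen, Yeo and Zhou \cite{GNYZ25} proved the tight bound $\fasw(D)\le w(D)/3$ for $\Delta\le4$. In the other direction, Spencer \cite{Spe71,Spe80} showed that the least value of $S$ over $n$-vertex tournaments has order $n^{3/2}$. The estimate of de la Vega \cite{dlV83} for random tournaments gives $\limsup c(\Delta)\le3.46$. For large $\Delta$ these bounds differ by a factor of more than $14$. Our main result reduces the factor to less than $1.85$.

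\begin{theorem}\label{thm:main}
We have
\[
0.68<\liminf_{\Delta\to\infty}c(\Delta)\le\limsup_{\Delta\to\infty}c(\Delta)<\sqrt{\pi/2}.
\]
In particular, there is an absolute constant $\Delta_0$ such that, for $\Delta\ge\Delta_0$, every weighted orgraph $D$ of maximum degree at most $\Delta$ satisfies
\[
\fasw(D)\le\Bigl(\frac12-\frac{0.68}{\sqrt\Delta}\Bigr)w(D).
\]
\end{theorem}

The examples for the upper bound are unweighted tournaments, which gives the following consequence. The corresponding upper constant in \cite{dlV83} is $1.73$.

\begin{corollary}\label{cor:tour}
Let $f(n)$ be the largest integer such that every $n$-vertex tournament has an acyclic subgraph with $f(n)$ arcs. For all large $n$,
\[
0.34\,n^{3/2}<f(n)-\frac12\binom n2<0.627\,n^{3/2}.
\]
\end{corollary}

We do not estimate $\Delta_0$, so we add a weaker bound that holds in every degree.

\begin{theorem}\label{thm:all}
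Every weighted orgraph $D$ of maximum degree at most $\Delta$, where $\Delta\ge1$, satisfies
\[
\fasw(D)\le\Bigl(\frac12-\frac14\int_0^1(1-y^2)^{\Delta/2}\,dy\Bigr)w(D).
\]
The resulting lower bound on $c(\Delta)$ equals $\sqrt2/6$ at $\Delta=2$ and increases strictly to $\sqrt{2\pi}/8=0.3133\ldots$.
\end{theorem}

Theorem~\ref{thm:all} uses the same procedure as \cite{BS97,Zho26}, in which each vertex goes to one of the two ends of a list. At $\Delta=4$ it gives the fraction $11/30$ that Berger and Shor obtained for unit weights.

For Theorem~\ref{thm:main} we let a vertex choose any position on a circle. If its neighbours sit at random positions, its gain as a function of its own position resembles a Brownian bridge, and it should move to the maximum. The difficulty is that the neighbours are choosing too. We therefore give every vertex a private random seed, and let a vertex react only to that part of a neighbour's choice which averages to zero over the neighbour's seed. After a spectral reduction, the information reaching a vertex is then asymptotically Gaussian, with a law independent of $D$. What remains is a problem about a single vertex.

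Several ideas are borrowed. Tree expansions of message-passing algorithms are developed in \cite{JP24}. Universality for randomly signed or deterministic matrices is studied in \cite{DLS22,WZF22,GJKP26}, under hypotheses on the matrix that are unavailable here. Sending martingale increments as messages follows Montanari \cite{Mon19}, and deducing Gaussian limits from small contractions follows Nualart and Peccati \cite{NP05}. Fourier expansions and the cut norm were applied to orderings in \cite{CMM07}. We also recall tree polynomials with a private random sign at each node, and the comparison of two runs of opposite sign, from informal online notes on minimizing the maximum of a $\pm1$ quadratic form. We cannot give a precise reference, and claim no originality for that device.

Section~\ref{sec:scheme} defines a one-vertex constant $\bar\gamma$ and reduces the lower bound in Theorem~\ref{thm:main} to two statements about it. These are proved in Sections~\ref{sec:transfer} and~\ref{sec:brown}. Section~\ref{sec:upper} proves the upper bound, Section~\ref{sec:all} proves Theorem~\ref{thm:all}, and Section~\ref{sec:conclusion} records what is left open.

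\section{The ordering scheme}\label{sec:scheme}

For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\ip AP=\sum_{u,v}A_{uv}P_{uv}$. On $\T=\R/\mathbb Z$ we use the functions
\[
e_k(x)=\sqrt2\cos2\pi kx,\qquad e_{-k}(x)=\sqrt2\sin2\pi kx\qquad(k\ge1).
\]
Given an integer $N\ge2$, put $\lambda_k=(1-k/N)^2/(\pi k)$ for $1\le k<N$. The first lemma turns positions on the circle into an ordering.

\begin{lemma}\label{lem:circle}
For every skew-symmetric $A$ and every $x\in\T^V$,
\[
\Bigl|\sum_{k<N}\lambda_k\sum_{u,v}A_{uv}\,e_k(x_u)\,e_{-k}(x_v)\Bigr|\le S(A).
\]
\end{lemma}

\begin{proof}
Add to the $x_v$ independent shifts with the Fej\'er density, whose Fourier coefficients are $\max(1-|k|/N,0)$. Cut the circle at a uniform point and read off an ordering. If the shifted position of $v$ exceeds that of $u$ by $d\in(0,1)$ modulo $1$, then $u$ precedes $v$ with probability $1-d$. Since $1-2d=\sum_{k\ge1}\frac2{\pi k}\sin2\pi kd$ in $L^2$, the expected surplus is
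\[
\sum_{k<N}\lambda_k\sum_{u,v}A_{uv}\sin2\pi k(x_v-x_u).
\]
By skew-symmetry this is the sum in the statement. Reversing the ordering changes its sign.
\end{proof}

Messages will be passed along a second matrix $P$. Call a sequence of pairs $(A,P)$ of real $n\times n$ matrices \emph{admissible} if
\begin{itemize}
\item $A$ is skew-symmetric, $\|A\|=O(1)$ and $\ip AP\ge n/4$;
\item the rows of $P$ are unit vectors and its columns have norm $O(1)$;
\item $\eta\|P\|\to0$, where $\eta=\max_{u,v}|P_{uv}|$.
\end{itemize}

\begin{lemma}\label{lem:reduce}
If $c>\liminf c(\Delta)$, then some admissible sequence satisfies $S(A)\le c\ip AP$.
\end{lemma}

\begin{proof}
Write $\mu(D)=2w(D)/\sqrt\Delta$. Choose $0<c_1<c_2<c$ and a sequence of orgraphs $D$, with degree bounds $\Delta\to\infty$, such that $S:=S(D)\le c_1\mu(D)$.

\emph{Step 1: bounding $\|A\|$.} If $D_1,D_2,\dots$ are induced on disjoint vertex sets, then $\sum_iS(D_i)\le S$. Indeed, we may order each block optimally and list the blocks either in a fixed order or in its reverse, treating unused vertices as one more block. It follows that $|\sum_{u\in X,v\in Y}A_{uv}|\le S$ for disjoint $X,Y$, by ordering each of $X$ and $Y$ at random. Two sign vectors $a,b$ split $V$ into four classes, so $|a^{\top}Ab|\le12S$.

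Grothendieck's theorem in factorization form (see \cite{Pis12}) says that, if $|a^\top Ab|\le C$ for all sign vectors, then there are probability vectors $p,q$ with
\[
|a^\top Ab|\le K_GC\Bigl(\sum_up_ua_u^2\Bigr)^{1/2}\Bigl(\sum_vq_vb_v^2\Bigr)^{1/2}\qquad(a,b\in\R^V),
\]
where $K_G<2$. Hence there are $d_v>0$ with $\sum_vd_v\le48S$ such that the matrix $(A_{uv}/\sqrt{d_ud_v})$ has norm at most $1$. Each of its rows has $\ell_1$-norm at most $\sqrt\Delta$.

Fix $\varepsilon\in(0,1)$ with $c_1(1+\varepsilon)\le c_2(1-\varepsilon)$, and a large constant $R$. The arcs whose ends have $d$-values differing by a factor greater than $R$ have total weight at most
\[
\sqrt{\Delta/R}\,\sum_vd_v\le96c_1w(D)/\sqrt R.
\]
Partition $V$ according to $\lfloor\theta+R^{-1}\log_Rd_v\rfloor$, with $\theta$ uniform in $[0,1]$. Every other arc is cut with probability at most $1/R$. For large $R$ we thus obtain classes $V_i$ whose induced orgraphs $D_i$, with matrices $A_i$, satisfy $\sum_i\mu(D_i)\ge(1-\varepsilon)\mu(D)$. Moreover
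\[
|V_i|\,\|A_i\|\le|V_i|\max_{v\in V_i}d_v\le R^R\sum_{v\in V_i}d_v .
\]
With $\varepsilon'=\varepsilon/(48R^R)$ this gives
\[
\sum_i\bigl(S(D_i)+\varepsilon'|V_i|\,\|A_i\|\bigr)\le(1+\varepsilon)S\le c_2\sum_i\mu(D_i).
\]
So some class of positive weight has $S(D_i)+\varepsilon'|V_i|\,\|A_i\|\le c_2\mu(D_i)$. Replace $D$ by $\Delta$ disjoint copies of this $D_i$, with $m\ge\Delta$ vertices in all, and rescale the weights so that $\mu(D)=m$. Now $S(A)\le c_2m$ and $\|A\|\le c_2/\varepsilon'$.

\emph{Step 2: constructing $P$.} The matrix $P^0_{uv}=\sgn(A_{uv})/\sqrt\Delta$ has rows and columns of norm at most $1$, and $\ip A{P^0}=m$. Let $P^0=\sum_i\nu_ia_ib_i^\top$ be a singular value decomposition. Summing over the powers of two $t\in[1,\Delta^{1/4}]$ gives
\[
\sum_tt\sum_{\nu_i>t}\nu_i\le2\sum_i\nu_i^2\le2m.
\]
So one such $t$ has $t\sum_{\nu_i>t}\nu_i\le\beta^2m$, where $0<\beta=O((\log\Delta)^{-1/2})$. Put
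\[
Q=\sum_{\nu_i>t}\nu_ia_ib_i^\top,\qquad h_u=\sum_{\nu_i>t}\nu_i\bigl(a_i(u)^2+b_i(u)^2\bigr).
\]
Then $|Q_{uv}|\le\sqrt{h_uh_v}$ and $|\ip AQ|\le\|A\|\beta^2m$. At most $2\beta m$ vertices have $h_u>\beta/t$. Let $P^1$ be $P^0-Q$ with the rows and columns of these vertices set to zero.

The matrix $P^0-Q$ arises from $P^0$ by an orthogonal projection on either side, so $P^1$ has rows and columns of norm at most $1$. Also
\[
\|P^1\|\le t,\qquad\max_{u,v}|P^1_{uv}|\le\Delta^{-1/2}+\beta/t,\qquad\ip A{P^1}=m-O(\beta m).
\]
To make the rows unit vectors, take a power of two $m'\in[m,2m)$ and an orthogonal matrix $H$ of order $m'$ with entries $\pm1/\sqrt{m'}$. Let $H'$ consist of its first $m$ rows, scaled down so that
\[
P=\begin{pmatrix}P^1&H'\\0&H\end{pmatrix}
\]
has unit rows. Extend $A$ by zeros to order $n=m+m'<3m$. The columns of $P$ have norm at most $\sqrt2$, and $\eta\|P\|\le(\Delta^{-1/2}+\beta/t)(t+2)\to0$. Discarding finitely many terms gives the required sequence.
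\end{proof}

We now define the one-vertex problem. Let $W=(W_i)_{i\in\mathbb Z\setminus\{0\}}$ be independent standard Brownian motions on $[0,1]$, representing the information a vertex receives. Let the \emph{seed} $\xi$ be a random element of a standard Borel space, independent of $W$. Write $\F_t$ for the $\sigma$-field generated by $\xi$ and $W|_{[0,t]}$.

A \emph{strategy} consists of a seed, an $\F_1$-measurable position $x\in\T$, and linear maps $\Theta_i\colon L^2[0,1]\to L^2(\F_1)$, representing the messages sent, such that
\begin{itemize}
\item[(S1)] $\|\sum_i\Theta_if_i\|_2^2\le\sum_i\|f_i\|_2^2$;
\item[(S2)] $\E[\Theta_if\mid W]=0$;
\item[(S3)] $\Theta_if$ is $\F_t$-measurable if $f$ is supported on $[0,t]$.
\end{itemize}
For $F\in L^2(\F_1)$ define $\partial_iF\in L^2[0,1]$ by $\E[F\int f\,dW_i]=\int f\,\partial_iF$. Set
\[
\Omega(F,G)=\sum_i\bigl(\E[G\,\Theta_i\partial_iF]-\E[F\,\Theta_i\partial_iG]\bigr),
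\qquad
\bar\gamma=\sup\sum_{k<N}\lambda_k\,\Omega\bigl(e_k(x),e_{-k}(x)\bigr),
\]
where the supremum is over all strategies and all $N$. Bessel's inequality and (S1) give $|\Omega(F,G)|\le2\|F\|_2\|G\|_2$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:transfer} below, every admissible sequence has $\liminf S(A)/\ip AP\ge\bar\gamma$. Lemma~\ref{lem:reduce} therefore gives $\liminf c(\Delta)\ge\bar\gamma$. Theorem~\ref{thm:gamma} below shows that $\bar\gamma>0.68$.
\end{proof}

\section{Running a strategy on an admissible sequence}\label{sec:transfer}

We first make the strategy finite. Let $\omega=(\omega_0,\dots,\omega_r)$ be a standard Gaussian vector, with $\omega_0$ playing the role of the seed. A function $F(\omega)$ is \emph{marked} if $\E[F\mid\omega_1,\dots,\omega_r]=0$. A \emph{finite system} is an orthonormal sequence of marked polynomials $g_1,\dots,g_r$ in which $g_i$ depends only on $\omega_0,\dots,\omega_{i-1}$. Put
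\[
\Omega_g(F,G)=\sum_{i=1}^r\bigl(\E[F\omega_i]\,\E[Gg_i]-\E[G\omega_i]\,\E[Fg_i]\bigr).
\]

\begin{lemma}\label{lem:finite}
Given a strategy, $N$ and $\varepsilon>0$, there are a finite system $g$ and an almost everywhere continuous Borel map $\tilde x\colon\R^{r+1}\to\T$ such that
\[
\bigl|\Omega_g(e_k(\tilde x),e_{-k}(\tilde x))-\Omega(e_k(x),e_{-k}(x))\bigr|<\varepsilon\qquad(1\le k<N).
\]
\end{lemma}

\begin{proof}
Let $L$ be a power of two. Put $\chi_l=\sqrt L\,\mathbf 1_{((l-1)/L,\,l/L]}$ for $1\le l\le L$, and $\chi_0=0$. For $1\le l\le L$ and $0<|i|\le L$ define
\[
z_{l,i}=\int\chi_l\,dW_i,\qquad g_{l,i}=\E[\Theta_i\chi_{l-1}\mid\xi,z],
\]
and list the pairs $(l,i)$ by increasing $l$. By (S3), $g_{l,i}$ depends only on $\xi$ and the $z_{l',i'}$ with $l'<l$. By (S2), $\E[g_{l,i}\mid z]=0$. By (S1), the Gram matrix $C$ of these variables satisfies $C\preceq\mathrm{Id}$.

As $L\to\infty$ we have $\sum_l\ip f{\chi_l}\chi_{l-1}\to f$ and $\E[G\mid\xi,z]\to G$ in $L^2$. Hence
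\[
\sum_{l,i}\E[Fz_{l,i}]\,\E[Gg_{l,i}]\longrightarrow\sum_i\E[G\,\Theta_i\partial_iF].
\]
These bilinear forms all have norm at most $1$. So, for large $L$, replacing $x$ by a function of $(\xi,z)$ close to it in probability causes an arbitrarily small error.

Add to $g$ an independent centred Gaussian vector of covariance $\mathrm{Id}-C$, and regard this vector as part of the seed. This makes $g$ orthonormal and leaves the sums above unchanged. Realize the enlarged seed as a Borel function of one standard Gaussian $\omega_0$. Now truncate the Hermite expansions of the $g_{l,i}$ at a high degree and apply Gram--Schmidt in the listed order. Both operations preserve markedness and dependence on earlier coordinates only, and together they change $g$ arbitrarily little. Finally, approximate the position in probability by a step function on boxes.
\end{proof}

Fix a finite system and an admissible sequence, with index set $V$, and put $\delta=\eta\|P\|$. Since $\|P\|\ge1$, we have $\eta\le\delta\to0$. Implied constants may depend on the polynomials involved and on the bounds in the definition of admissibility, but not on $n$ or on the vertices.

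Let $(\xi_v)_{v\in V}$ be independent standard Gaussians, and let $H_j$ be the monic Hermite polynomials. For a tensor $f\in(\R^V)^{\otimes p}$, whose $p$ indices we call \emph{slots}, put
\[
I(f)=\sum_{v_1,\dots,v_p}f(v_1,\dots,v_p)\prod_{v\in V}H_{\#\{j:\,v_j=v\}}(\xi_v).
\]
The Wick product is defined by $I(f)\diamond I(f')=I(f\otimes f')$. We use three standard facts \cite[Chapters 3 and 5]{Jan97}.
\begin{itemize}
\item $\|I(f)\|_2\le\sqrt{p!}\,\|f\|_2$, and $\E I(f)=0$ if $p\ge1$.
\item $I(f)I(f')$ is the sum, over all partial matchings between the slots of $f$ and those of $f'$, of $I$ applied to the corresponding contraction of $f\otimes f'$.
\item On polynomials of bounded degree in Gaussian variables, the $L^2$- and $L^4$-norms are equivalent, uniformly in the number of variables.
\end{itemize}
For a polynomial $F=\sum_\alpha c_\alpha\prod_iH_{\alpha_i}(\omega_i)$, define recursively
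\[
\omega_{v,0}=\xi_v,\qquad\omega_{v,i}=\sum_uP_{vu}\,g_i^\diamond(u),\qquad F^\diamond(v)=\sum_\alpha c_\alpha\,\omega_v^{\diamond\alpha}.
\]
Here $\omega_v^{\diamond\alpha}$ is the Wick product with $\alpha_i$ factors $\omega_{v,i}$. Vertex $v$ will be placed at $\tilde x(\omega_v)$.

These variables are sums over trees. A \emph{shape} $\tau$ is a finite rooted tree whose nodes carry slots, at least one at each node other than the root. Give a labelling $\ell$ of its nodes by elements of $V$ the coefficient
\[
a_{\ell(\mathrm{root})}\prod_{p\text{ parent of }c}P_{\ell(p)\ell(c)},\qquad\text{where }a\in\R^V.
\]
Let $f_{\tau,a}$ be the sum, with these coefficients, of the basis tensors in which each slot holds the label of its node.

By induction, $F^\diamond(u)$ is a linear combination of the variables $I(f_{\tau,\mathbf 1_u})$, with coefficients that do not depend on $u$, $P$ or $V$. If $F$ is marked, all roots that occur carry a slot. If $F$ does not involve $\omega_0$, none does.

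For $a=\mathbf 1_u$, the squared coefficients of the labellings form the law of a tree-indexed Markov chain started at $u$, with transition probabilities $P_{vv'}^2\le\eta^2$. Retaining only a set of labellings of probability $p$ therefore gives a variable of $L^2$-norm $O(\sqrt p)$.

A \emph{flattening} of a tensor is the matrix obtained by dividing its slots into two nonempty groups. The tensor is \emph{$\theta$-flat} if all its flattenings have operator norm at most $\theta$.

\begin{lemma}\label{lem:trees}
\textup{(i)} If the root of $\tau$ carries a slot and $\|a\|_2\le1$, then $\|f_{\tau,a}\|_2\le1$ and $f_{\tau,a}$ is $\theta$-flat for $\theta=\|P\|\max(\eta,\|a\|_\infty)$.

\textup{(ii)} If $X_j=I(f_j)$ for $0\le j\le m$, where the $f_j$ are $\theta$-flat tensors of fixed positive orders and bounded norms, then in $L^2$
\[
X_0\cdot(X_1\diamond\dots\diamond X_m)=X_0\diamond\dots\diamond X_m+\sum_{j=1}^m\E[X_0X_j]\mathop{\diamond}_{l\ne0,j}X_l+O(\theta).
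\]

\textup{(iii)} Let $F,G$ be polynomials with $G$ marked, and put $\Gamma_{uv}=\E[F^\diamond(u)G^\diamond(v)]$. Then $\Gamma_{uv}=O(\eta)$ for $u\ne v$. If $F$ is also marked, then $\sum_{u\ne v}\Gamma_{uv}^2=O(\eta^2n)$.
\end{lemma}

\begin{proof}
(i) Since $P$ has unit rows, $\|f_{\tau,a}\|_2=\|a\|_2$. Divide the slots into a left and a right group. Split every node with slots on both sides into two nodes, joined by an edge that carries the identity matrix in place of $P$. The flattening is now a matrix $M$ with rows indexed by labellings of the left nodes and columns by labellings of the right nodes. Choose an edge $pc$ of least depth joining the two sides.

Delete leaves one at a time until only the path from the root to $c$ remains. We claim that the matrix $M'$ left by a deletion satisfies $\|M\|\le\|M'\|$. By transposing, assume the leaf is on the right. If its parent is also on the right, then $MM^\top=M'M'^\top$. Otherwise $MM^\top$ is the entrywise product of $M'M'^\top$ with a Gram matrix of unit vectors, and Schur's inequality proves the claim.

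On the remaining path, $c$ is alone on its side. Up to transposition the matrix is $M''P$ or $M''$, where the columns of $M''$ are indexed by the label of $p$. These columns have disjoint supports. Their norms are at most $\|a\|_\infty$ if $p$ is the root, and at most $\eta$ otherwise.

(ii) Expand the product over matchings. The empty matching gives the first term. The matchings that pair all slots of $f_0$ with all slots of a single $f_j$ give the sum. In any other matching there is a $j$ for which the slots matched between $f_0$ and $f_j$ form a nonempty proper subset of the slots of one of the two. Contracting these slots first is a matrix product in which one factor is a flattening, so the result has Euclidean norm $O(\theta)$. The remaining contractions cost a bounded factor by Cauchy--Schwarz.

(iii) Let $p_{uv}$ be the probability that the chain started at $u$ uses the label $v$, summed over the finitely many shapes involved. Then $\sum_vp_{uv}=O(1)$, and $p_{uv}=O(\eta^2)$ for $v\ne u$. Every Hermite monomial of $G^\diamond(v)$ involves $\xi_v$. So only the labellings in $F^\diamond(u)$ that use $v$ contribute to $\Gamma_{uv}$, which gives $\Gamma_{uv}=O(\sqrt{p_{uv}})$. If $F$ is marked, we may also restrict $G^\diamond(v)$ to labellings that use $u$. Then $\Gamma_{uv}^2=O(p_{uv}p_{vu})=O(\eta^2p_{uv})$, and we sum over $u\ne v$.
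\end{proof}

Next we show that $\omega_v$ is nearly a standard Gaussian vector for most $v$.

\begin{lemma}\label{lem:gauss}
There are bounded numbers $\varepsilon_v\ge0$ with $\sum_v\varepsilon_v=o(n)$ such that every polynomial $F$ satisfies
\begin{equation}\label{eq:wick}
\|F(\omega_v)-F^\diamond(v)\|_2=O(\varepsilon_v),\qquad\E F(\omega_v)=\E F+O(\varepsilon_v).
\end{equation}
Moreover, for marked polynomials $F,G$, with $\Gamma$ as above and $Q\in\{P,A\}$,
\begin{equation}\label{eq:cov}
\sum_v\bigl|(P\Gamma Q^\top)_{vv}-\E[FG]\,(PQ^\top)_{vv}\bigr|=o(n).
\end{equation}
\end{lemma}

\begin{proof}
The first estimate in \eqref{eq:wick} implies the second, because $\E F^\diamond(v)=\E F$. Also, \eqref{eq:wick} for $F$, $G$ and $FG$ implies \eqref{eq:cov}, as follows. It gives $\Gamma_{uu}=\E[FG]+O(\varepsilon_u)$, so the diagonal of $\Gamma$ contributes an error
\[
O\Bigl(\sum_u\varepsilon_u\sum_v|P_{vu}Q_{vu}|\Bigr)=o(n).
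\]
By Lemma~\ref{lem:trees}(iii), the off-diagonal part $\Gamma'$ contributes at most $\|P\|_F\|\Gamma'\|_F\|Q\|=O(\delta n)$.

We prove \eqref{eq:wick} for polynomials in $\omega_0,\dots,\omega_s$ by induction on $s$. For $s=0$ there is no error. For $s\ge1$ put
\[
\varepsilon_v=\delta+\max_{0\le i,j\le s}\bigl|\E[\omega_{v,i}\omega_{v,j}]-\mathbf 1_{i=j}\bigr|.
\]
For $i\ge1$ we have $\E[\xi_v\omega_{v,i}]=O(|P_{vv}|)$, as only the shape with one slot contributes. For $1\le i,j\le s$, the induction hypothesis lets us apply \eqref{eq:cov} to $g_i,g_j$ with $Q=P$. Together these give $\sum_v\varepsilon_v=o(n)$.

By Lemma~\ref{lem:trees}(i), each $\omega_{v,i}$ is a fixed linear combination of variables $I(f)$ with $f$ of norm $1$ and $\delta$-flat. Part (ii) therefore gives, in $L^2$,
\[
\omega_v^{\diamond(\alpha+\mathbf 1_i)}=\omega_{v,i}\,\omega_v^{\diamond\alpha}-\alpha_i\,\omega_v^{\diamond(\alpha-\mathbf 1_i)}+O(\varepsilon_v).
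\]
The Hermite polynomials obey the same recurrence without the error term. Induction on $|\alpha|$, using H\"older's inequality and the equivalence of the $L^2$- and $L^4$-norms, proves \eqref{eq:wick}.
\end{proof}

We now run the construction twice with the same seeds, once with $P$ and once with $-P$. Call the resulting vectors $\omega_v^+$ and $\omega_v^-$. The last two lemmas apply to both runs, since their proofs did not use the sign of $\ip AP$.

\begin{lemma}\label{lem:energy}
If $F,G$ are bounded, Borel and almost everywhere continuous, then
\[
\frac12\sum_{u,v}A_{uv}\,\E\bigl[F(\omega_u^+)G(\omega_v^+)-F(\omega_u^-)G(\omega_v^-)\bigr]=\Omega_g(F,G)\ip AP+o(n).
\]
\end{lemma}

\begin{proof}
First let $F,G$ be polynomials. As $\|A\|=O(1)$, changing the factors by errors of total mean square $o(n)$ changes the sum by $o(n)$. So we may work with $F^\diamond$ and $G^\diamond$. Write $F=F_0+F_1$, where $F_0$ does not involve $\omega_0$ and $F_1$ is marked. Split $G$ in the same way.

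\emph{The pairs $(F_0,G_0)$ and $(F_1,G_1)$.} Discard all labellings that are not injective. These have probability $O(\eta^2)$, so the cost is $o(n)$. An injectively labelled shape with $d$ edges has degree $d$ in $P$. Its Hermite monomial involves exactly $d$ seeds if the root has no slot, and exactly $d+1$ otherwise. Monomials involving different numbers of seeds are orthogonal. So for each of these two pairs the expectation is an even function of $P$, and the two runs cancel.

\emph{The pair $(F_0,G_1)$.} Consider the run with $P$, and put $Y_u=\sum_vA_{uv}G_1^\diamond(v)$. We have
\[
F_0^\diamond(u)=\E F+\sum_{i=1}^r\E[F\omega_i]\,\omega_{u,i}+R_u,
\]
where $R_u$ is a combination of Wick products of at least two of the $\omega_{u,i}$. The constant contributes nothing, because $\E Y_u=0$. By \eqref{eq:cov},
\[
\sum_u\E[\omega_{u,i}Y_u]=\E[Gg_i]\ip AP+o(n).
\]

To bound $\E[R_uY_u]$, split row $u$ of $A$ according to whether its entries exceed $\eta/\sqrt\delta$ in absolute value. By Lemma~\ref{lem:trees}(i), the small entries give $O(\sqrt\delta)$-flat tensors. By part (ii) they contribute $O(\sqrt\delta)$, since all main terms there have mean zero when $m\ge2$. The large entries have $\ell_1$-norm $O(\sqrt\delta/\eta)$, so by part (iii) they also contribute $O(\sqrt\delta)$.

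The total for this pair is thus $\sum_i\E[F\omega_i]\,\E[Gg_i]\ip AP+o(n)$. The run with $-P$ gives the opposite main term. By skew-symmetry of $A$, the pair $(F_1,G_0)$ supplies the other half of $\Omega_g(F,G)$. This proves the formula for polynomials.

For general $F,G$, choose polynomials $\tilde F,\tilde G$ close to them in Gaussian $L^2$. By \eqref{eq:wick}, for a uniformly random vertex $v$, all moments of $\omega_v^\pm$ converge to those of $\omega$. This gives convergence in distribution and uniform integrability of polynomials. Hence
\[
\frac1n\sum_v\E(F-\tilde F)^2(\omega_v^\pm)\to\E(F-\tilde F)^2,
\]
and likewise for $G$. As $\|A\|=O(1)$, the formula extends to $F,G$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Every admissible sequence satisfies $\liminf S(A)/\ip AP\ge\bar\gamma$.
\end{theorem}

\begin{proof}
Fix a strategy, $N$ and $\varepsilon$, and take $g,\tilde x$ from Lemma~\ref{lem:finite}. Apply Lemma~\ref{lem:circle} to the positions $\tilde x(\omega_v^+)$ and to the positions $\tilde x(\omega_v^-)$. Taking half the difference of the expectations, Lemma~\ref{lem:energy} gives
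\[
S(A)\ge\ip AP\sum_{k<N}\lambda_k\,\Omega_g\bigl(e_k(\tilde x),e_{-k}(\tilde x)\bigr)-o(n).
\]
Divide by $\ip AP\ge n/4$, pass to the limit, and let $\varepsilon\to0$.
\end{proof}

\section{The Brownian strategy: $\bar\gamma>0.68$}\label{sec:brown}

For independent standard Gaussians $Z=(Z_i)_{i\ne0}$, let $B$ be the continuous random function on $\T$ with Fourier series
\[
B(s)=\sum_{i\ne0}\frac{Z_i}{2\pi|i|}\,e_i(s).
\]
Then $B(s)-B(0)$ is a standard Brownian bridge, $\int B=0$ and $\E B(s)^2=1/12$. Almost surely $B$ has a unique maximum point $x(Z)$, which is uniform on $\T$. By Vervaat's theorem \cite{Ver79}, $s\mapsto B(x(Z))-B(x(Z)+s)$ is a standard Brownian excursion. Its mean at time $s$ is $\sqrt{8s(1-s)/\pi}$.

Rotations and reflections of $\T$ act orthogonally on each pair $(Z_k,Z_{-k})$, and in the same way on $(e_k(x(Z)),e_{-k}(x(Z)))$. Averaging over these symmetries shows that $\E[Z_i\,e_j(x(Z))]$ vanishes for $i\ne j$, and equals a number $m_{|i|}$ for $i=j$.

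\begin{lemma}\label{lem:m}
All $m_k$ are positive, $\displaystyle\sum_{k\ge1}\frac{2m_k}{\pi k}=\sqrt{\frac\pi2}$, and $\displaystyle\sum_{k\ge1}\frac{m_k^3}k<0.54$.
\end{lemma}

\begin{proof}
Use $Z_i=2\pi|i|\int Be_i$, average over $i=\pm k$, and apply Vervaat's theorem. This gives
\[
m_k=-2\pi k\sqrt{8/\pi}\int_0^1\sqrt{s(1-s)}\cos2\pi ks\,ds=(-1)^{k+1}\sqrt{2\pi}\,J_1(\pi k),
\]
where $J_1$ is the Bessel function. As $J_1(\pi)=0.2846\ldots$, we have $m_1<0.714$. Moving the contour to the vertical half-lines above $0$ and $1$ gives
\[
-\int_0^1\sqrt{s(1-s)}\,e^{2\pi\mathrm iks}\,ds=2\int_0^\infty\operatorname{Im}\sqrt{y^2+\mathrm iy}\;e^{-2\pi ky}\,dy.
\]
Since $0<\operatorname{Im}\sqrt{y^2+\mathrm iy}\le\sqrt{y/2}$, it follows that $0<m_k\le\sqrt{2/(\pi k)}$. Therefore
\[
\sum_km_k^3/k\le0.714^3+(2/\pi)^{3/2}\sum_{k\ge2}k^{-5/2}<0.364+0.508\cdot0.342<0.54.
\]
Finally, the mean excursion has the absolutely convergent Fourier series $\sqrt{\pi/8}-\sum_k\frac{m_k}{\pi k}\cos2\pi ks$, and it vanishes at $s=0$.
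\end{proof}

In our strategy a vertex listens until a private random time, adds private noise, and moves to the maximum. Formally, the seed is $\xi=(T,\zeta)$, where $T$ is uniform on $(0,1)$ and $\zeta$ is an independent standard Gaussian sequence. Put
\[
\rho=\frac45,\qquad Z=\sqrt{\rho/T}\;W(T)+\sqrt{1-\rho}\;\zeta,\qquad x=x(Z),\qquad y_i=e_i(x).
\]
Given $T$, the sequence $Z$ is standard Gaussian. Gaussian regression then shows that $\partial_jy_i=0$ for $j\ne i$, and that
\begin{equation}\label{eq:psi}
\partial_iy_i=m_{|i|}\psi,\qquad\psi(t)=\E\bigl[\sqrt{\rho/T}\,\mathbf 1_{T\ge t}\bigr]=2\sqrt\rho\,(1-\sqrt t).
\end{equation}

The messages will be built from the $\F_t$-martingales
\[
M_i(t)=\E[y_i\mid\F_t]-\E\bigl[y_i\bigm|W|_{[0,t]}\bigr].
\]
They satisfy $\E[M_i(t)\mid W]=0$. The symmetries of $\T$, applied to $W$ and $\zeta$ together, show that $M_i$ and $M_j$ are orthogonal for $i\ne j$. They also show that $\Sigma_k(t)=\E M_i(t)^2$ depends only on $k=|i|$.

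Let $q_{k,j}$ be the squared norm of the degree-$j$ Hermite component of $e_k(x(Z))$, as a function of $Z$. Then $q_{k,0}=0$, $q_{k,1}=m_k^2$ and $\sum_jq_{k,j}=1$. For two standard Gaussian sequences with coordinatewise correlation $\theta$, the corresponding values of $e_k(x)$ have covariance $\sum_jq_{k,j}\theta^j$.

The quantity $\Sigma_k(t)$ is the difference of the second moments of the two conditional expectations defining $M_k(t)$. Computing each with two conditionally independent copies gives
\begin{equation}\label{eq:sigma}
\Sigma_k=\sum_{j\ge1}q_{k,j}s_j,\qquad
s_j(t)=\E\bigl(1-\rho+\rho\min(1,t/T)\bigr)^j-\rho^j\,\E\Bigl(\frac{\min(t,T,T')}{\sqrt{TT'}}\Bigr)^j,
\end{equation}
where $T'$ is an independent copy of $T$. The next lemma covers all degrees $j$, so we need not know $q_{k,j}$ for $j\ge2$.

\begin{lemma}\label{lem:steps}
For each $j\ge1$ there is a step function $h_j\colon[0,1]\to(0,2]$, with breakpoints among $\frac1{16},\frac14,\frac9{16}$, such that $\int_0^th_j^2\le s_j(t)$ for all $t$, and
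\[
\int_0^1\psi h_1\ge0.48,\qquad\int_0^1\psi h_j\ge0.57\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
We first show that $s_j$ is concave. Let $a_j(t)=\E\min(1,t/T)^j$, let $b_j(t)$ be the last expectation in \eqref{eq:sigma}, and put $K=\int_t^1u^{-j/2}du$. Then
\[
a_j''=-jt^{j-2},\qquad b_j'=jt^{j-1}K^2,\qquad t^{1-j/2}=1+(j/2-1)K.
\]
These give $(a_j-b_j)''=-jt^{j-2}(1-K)^2\le0$. So
\[
s_j=\rho^j(a_j-b_j)+\sum_{i<j}\binom ji\rho^i(1-\rho)^{j-i}a_i
\]
is concave. As $s_j(0)\ge0$, it suffices to check $\int_0^th_j^2\le s_j(t)$ at $t=\frac1{16},\frac14,\frac9{16},1$.

On the four intervals take the values
\[
h_1=(1.34,\,0.98,\,0.59,\,0.38),\qquad h_2=(1.6,\,1.02,\,0.8,\,0.53),
\]
and $h_j=(1,\,1,\,1,\,0.72)$ for $j\ge3$. The integrals of $\psi$ over these intervals are $\frac{\sqrt\rho}{48}(5,11,11,5)$. In the three cases $\int\psi h_j$ is therefore $\frac{\sqrt\rho}{48}$ times $25.87$, $30.67$ and $30.6$. These values exceed $0.482$, $0.571$ and $0.570$ respectively.

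For $j=1,2$ we have $s_1=0.2+0.8(a_1-b_1)$ and $s_2=0.04+0.32a_1+0.64(a_2-b_2)$, where
\begin{align*}
a_1&=t(1-\ln t),&b_1&=4t-\tfrac{16}3t^{3/2}+2t^2,\\
a_2&=2t-t^2,&b_2&=t^2\bigl(\ln^2t-\ln t+\tfrac12\bigr).
\end{align*}
The table completes the check, with $s_j$ rounded down and the integrals rounded up.
\[
\begin{array}{c|cccc}
t&1/16&1/4&9/16&1\\\hline
s_1(t)&0.2490&0.3105&0.4026&0.4666\\
\int_0^th_1^2&0.1123&0.2923&0.4011&0.4643\\\hline
s_2(t)&0.1655&0.3585&0.5562&0.6800\\
\int_0^th_2^2&0.1600&0.3551&0.5551&0.6780
\end{array}
\]

Now let $j\ge3$. The ratio $\min(T,T')/\max(T,T')$ is uniform, so $b_j(t)\le b_j(1)=2/(j+2)$. Hence $s_j(1)\ge0.7952>0.7893=\int_0^1h_j^2$. By concavity it remains to show that $s_j(t)\ge t$ at $t=\frac9{16}$. There
\[
s_j(t)-t\ge\rho^j\Bigl(\int_t^1\Bigl(\frac14+\frac tu\Bigr)^jdu-\frac2{j+2}\Bigr).
\]
The integrand is at least $1$ for $u\le\frac34$, so the integral is at least $\frac3{16}$. This suffices for $j\ge9$. The mean of $\frac14+\frac tu$ over $[t,1]$ is $\frac14+\frac97\ln\frac{16}9>0.989$. So by the inequalities of Jensen and Bernoulli, the integral is at least $\frac7{16}(1-0.011j)$. This exceeds $\frac2{j+2}$ for $3\le j\le8$.
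\end{proof}

\begin{theorem}\label{thm:gamma}
$\bar\gamma>0.68$.
\end{theorem}

\begin{proof}
Let $\phi_k=(\sum_jq_{k,j}h_j^2)^{1/2}$ and $\tau_k(t)=\int_0^t\phi_k^2$. By \eqref{eq:sigma} and Lemma~\ref{lem:steps}, $\tau_k\le\Sigma_k\le1$. Since $\phi_k\ge\sum_jq_{k,j}h_j$, we also have
\begin{equation}\label{eq:eff}
\int_0^1\psi\phi_k\ge0.57-0.09\,m_k^2.
\end{equation}

Fix $i$ with $|i|=k$. As $M_i$ has orthogonal increments, $M_i(t)\mapsto\mathbf 1_{[0,\Sigma_k(t)]}$ extends to an isometry $U_i$ from the closed span of $M_i$ into $L^2[0,1]$. Define an isometry $L_k$ of $L^2[0,1]$ by $L_kf=(f/\phi_k)\circ\tau_k^{-1}$ on $[0,\tau_k(1)]$, and $L_kf=0$ elsewhere. Put $\Psi_i=U_i^*L_k$, a contraction with values in the closed span of $M_i$.

If $f$ is supported on $[0,t]$, then $L_kf$ is supported on $[0,\Sigma_k(t)]$. So $\Psi_if$ is orthogonal to all increments of $M_i$ after time $t$. It therefore lies in the closed span of $\{M_i(s):s\le t\}$ and is $\F_t$-measurable. Moreover, $y_i-M_i(1)$ is a function of $W$, so for every $f$
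\[
\E[y_i\Psi_if]=\E[M_i(1)\Psi_if]=\int L_kf=\int f\phi_k.
\]

Set $\Theta_k=\Psi_{-k}$ and $\Theta_{-k}=-\Psi_k$ for $k\ge1$. The ranges of these maps are mutually orthogonal, which gives (S1). Condition (S2) is inherited from the $M_i$, and (S3) was just checked. By \eqref{eq:psi},
\[
\Omega(y_k,y_{-k})=m_k\,\E[y_{-k}\Psi_{-k}\psi]+m_k\,\E[y_k\Psi_k\psi]=2m_k\int_0^1\psi\phi_k.
\]
Letting $N\to\infty$ and using \eqref{eq:eff} and Lemma~\ref{lem:m}, we conclude that
\[
\bar\gamma\ge\sum_{k\ge1}\frac{2m_k}{\pi k}\bigl(0.57-0.09m_k^2\bigr)\ge0.57\sqrt{\frac\pi2}-\frac{0.18\cdot0.54}\pi>0.683.\qedhere
\]
\end{proof}

\section{Tournaments with small surplus}\label{sec:upper}

We take a random tournament and remove its degree imbalances. The exponential form of Gaussian comparison used below is the lifting device of Stojnic \cite{Sto13}.

\begin{theorem}\label{thm:upper}
There is a constant $c<\sqrt{\pi/2}$ such that, for all large $n$, some unweighted $n$-vertex tournament $D$ has $S(D)\le cn^{3/2}$.
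\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto the vectors of sum zero. If $M$ is skew-symmetric with row sums $r_u$, then
\begin{equation}\label{eq:proj}
(\Pi M\Pi)_{uv}=M_{uv}-\frac{r_u-r_v}n,\qquad\tfrac12\|\Pi M\Pi\|_F^2=\tfrac12\|M\|_F^2-\frac1n\sum_ur_u^2.
\end{equation}
Let $R$ be skew-symmetric with independent standard Gaussians above the diagonal. For an ordering $\sigma\colon V\to\{1,\dots,n\}$ put $(K_\sigma)_{uv}=\sgn(\sigma(v)-\sigma(u))$. The surplus of $\sigma$ in $\Pi R\Pi$ is $X_\sigma=\frac12\ip R{\Pi K_\sigma\Pi}$. By \eqref{eq:proj}, $\E X_\sigma^2=(n-1)(n-2)/6$.

Suppose that $\sigma$ and $\sigma'$ disagree on $p$ pairs, and let $d_v=|\sigma(v)-\sigma'(v)|$. The Diaconis--Graham inequality \cite{DG77} states that $p\le\sum_vd_v$. With \eqref{eq:proj} it yields
\[
\E(X_\sigma-X_{\sigma'})^2=4p-\frac4n\sum_vd_v^2\le4\sum_vd_v\Bigl(1-\frac{d_v}n\Bigr)=\E(Y_\sigma-Y_{\sigma'})^2.
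\]
Here $Y_\sigma=2\sqrt n\sum_vB_v(\sigma(v)/n)$, and the $B_v$ are independent copies of the function $B$ of Section~\ref{sec:brown}.

We have $\E Y_\sigma^2=n^2/3$. Add to all the $X_\sigma$ one independent centred Gaussian, of variance at least $n^2/6$, so that the variances of the two processes agree. By Slepian's inequality \cite{Sle62}, the maximum of the new process is stochastically dominated by $\max_\sigma Y_\sigma\le2\sqrt n\sum_v\max B_v$. Take exponential moments with parameter $y/\sqrt n$, where $y>0$, and use Jensen's inequality. This gives
\[
n^{-3/2}\,\E\max_\sigma X_\sigma\le\frac1y\ln\E e^{2y\max B}-\frac y{12}.
\]
Since $\int B=0$, Vervaat's theorem identifies $\max B$ with the area under a standard excursion. This area has mean $\sqrt{\pi/8}$, second moment $5/12$, and finite exponential moments \cite{Jan07}. So the right side is
\[
\sqrt{\pi/2}-\frac{\pi-3}4\,y+O(y^2).
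\]
Fix $y$ for which it equals some $c_1<\sqrt{\pi/2}$, and choose $c_1<c_2<c<\sqrt{\pi/2}$.

Next replace the entries of $R$ by independent uniform signs, one at a time. The function $\beta^{-1}\ln\sum_\sigma e^{\beta X_\sigma}$ is within $\beta^{-1}\ln n!$ of the maximum, and its third derivative in any entry is $O(\beta^2)$. By Taylor's theorem with $\beta=n^{-1/3}$, the expected maximum changes by $O(n^{4/3}\ln n)$.

By Markov's inequality, $S(\Pi R\Pi)\le c_2n^{3/2}$ now has probability bounded away from zero. With probability $1-o(1)$, all row sums of $R$ are at most $n^{0.6}$ in absolute value. Fix a sign matrix $R$ with both properties.

The matrix $A=\Pi R\Pi/(1+2n^{-0.4})$ has $S(A)\le c_2n^{3/2}$, and $1-4n^{-0.4}\le|A_{uv}|\le1$ for $u\ne v$. Round its entries above the diagonal independently to signs with the same means. The total variance is $O(n^{1.6})$. By Bernstein's inequality and a union bound, with positive probability all $n!$ surpluses change by $O(n^{1.3}\sqrt{\ln n})$. This gives the required tournament.
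\end{proof}

Taking $n=\Delta+1$ completes the proof of Theorem~\ref{thm:main}. By \eqref{eq:ordering}, $f(n)-\frac12\binom n2$ is half the least value of $S$ over $n$-vertex tournaments. So Corollary~\ref{cor:tour} follows from Theorems~\ref{thm:main} and~\ref{thm:upper}, since $\sqrt{\pi/8}<0.627$.

\section{An explicit bound in every degree}\label{sec:all}

We use Zhou's continuous-label analysis \cite{Zho26} of the Berger--Shor procedure, and the Fourier method of Haagerup \cite{Haa81} that is also used there. The change is to apply the AM--GM inequality with equal weights, which leads directly to the $\ell_1$-norm.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Give the vertices independent uniform labels in $[0,1]$. Insert them into a list by increasing label, each at whichever end gains more. Conditioning on the label $q$ of $v$ shows that
\[
S(D)\ge\sum_v\int_0^1\E\Bigl|\sum_uA_{vu}\beta_u\Bigr|\,dq,
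\]
where the $\beta_u$ are independent Bernoulli($q$) variables.

Their characteristic function has modulus $r_q(t)=(1-4q(1-q)\sin^2(t/2))^{1/2}$. Let $a\in\R^\Delta$. The identity $|z|=\frac2\pi\int_0^\infty(1-\cos tz)\,t^{-2}dt$ and the inequality $\prod_jr_q(a_jt)\le\frac1\Delta\sum_jr_q(a_jt)^\Delta$ give
\[
\E\Bigl|\sum_ja_j\beta_j\Bigr|\ge\frac{\|a\|_1}\Delta\,\Phi(q),\qquad\Phi(q)=\frac2\pi\int_0^\infty\frac{1-r_q(t)^\Delta}{t^2}\,dt.
\]
Padding with zeros at vertices of smaller degree, we get $S(D)\ge\frac{2w(D)}\Delta\int_0^1\Phi$.

Since $\sum_{l\in\mathbb Z}(t+2\pi l)^{-2}=1/(4\sin^2(t/2))$, we have $\Phi(q)=\frac12\E[(1-r_q(2\theta)^\Delta)/\sin^2\theta]$ for a uniform angle $\theta$. Take $q$ uniform as well. Then $U=2q-1$ and $Y=\sqrt{1-U^2}\sin\theta$ are two coordinates of a uniform point on the unit sphere in $\R^3$. Thus $Y$ is uniform on $[-1,1]$, and $\E[1-U^2\mid Y]=(1+Y^2)/2$. Hence
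\[
\int_0^1\Phi=\frac14\int_0^1\frac{1+y^2}{y^2}\bigl(1-(1-y^2)^{\Delta/2}\bigr)dy=\frac\Delta4\int_0^1(1-y^2)^{\Delta/2}dy,
\]
where we integrated by parts using the antiderivative $y-1/y$. With \eqref{eq:ordering} this proves the inequality.

The resulting bound on $c(\Delta)$ is $\frac14\int_0^{\sqrt\Delta}(1-s^2/\Delta)^{\Delta/2}ds$. It equals $\sqrt2/6$ at $\Delta=2$, and its integrand increases strictly with $\Delta$ to $e^{-s^2/2}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have not determined the asymptotic value of $c(\Delta)$, nor shown that the limit exists. Theorem~\ref{thm:main} does exclude two natural candidates. One is $\sqrt{2\pi}/8$, the constant obtained in Theorem~\ref{thm:all} by inserting vertices at the ends of a list. The other is $\sqrt{\pi/2}$, at which every vertex would collect the full maximum of its bridge. We do not expect $0.68$ to be close to optimal, even as an estimate for $\bar\gamma$. Our reduction also uses the degree bound, so it says nothing new about the $\ell_2$ form of Zhou's inequality.

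Finally, \cite{Zho26} conjectures that $\inf_{\|a\|_2=1}\E|\sum_ja_j\beta_j|=\min(q,\sqrt2\,q(1-q))$ for independent Bernoulli($q$) variables $\beta_j$. This fails for $1/\sqrt2<q<1$. Take one coefficient equal to $1$ and $m$ coefficients equal to $-1/(qm)$. As $m\to\infty$ the norm tends to $1$, while the expectation tends to $\E|\beta_1-1|=1-q$, which is smaller than the conjectured value.

\end{document}
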